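\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
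\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Double covers from a bordered determinant]{Double covers of degeneracy loci\\ from a bordered determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Debarre and Kuznetsov on double covers of quadratic degeneracy loci and Lagrangian intersection loci. In both cases, the multiplication on the cover is given by one bordered determinant, whose values generate the ideal of the next degeneracy locus. The nonsingularity criterion then reduces to counting the generators of a maximal ideal. We also recover the description of the covers by Stein factorization.
\end{abstract}

\maketitle

\section{Introduction}

The oldest way to make a double cover is to adjoin a square root: one takes the integral closure of a normal domain $R$, with fraction field $K$, in $K(\sqrt\delta)$. When $2$ is invertible, traces and norms show that this closure is
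\begin{equation*}
R\oplus\{y\in K\sqrt\delta\mid y^2\in R\}.
\end{equation*}
The second summand is easy to identify if one knows enough of its elements, together with their products. In this note, we write down such elements for the double covers of degeneracy loci constructed by Debarre and Kuznetsov in~\cite{DK}.

Let $\cV$ be a vector bundle of rank $2n$ on a scheme $S$, with a symplectic form $\omega$ taking values in a line bundle $\cL$, and let $\cA_1,\cA_2\subset\cV$ be Lagrangian subbundles. Let $S_k\subset S$ be the locus where they meet in dimension at least $k$, and let $\cC_k$ be the restriction of $\cV/(\cA_1+\cA_2)$ to $S_k$. Suppose that $S_k$ is normal and that $S_{k+1}$ has codimension at least $2$ in it. The main theorem of~\cite{DK} attaches to each square root $\cM$ of $\cL^{\otimes(-n-k)}\otimes\det(\cA_1)\otimes\det(\cA_2)$ on $S_k$ a normal double cover
\begin{equation*}
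\Spec_{S_k}\bigl(\cO_{S_k}\oplus(\cM\otimes\bw{k}\cC_k)^{\vee\vee}\bigr)\lra S_k,
\end{equation*}
\'etale outside $S_{k+1}$. This is \cite[Theorem~4.2]{DK}; the version for families of quadratic forms is \cite[Theorem~3.1]{DK}.

The proof in~\cite{DK} builds a self-duality on $S_k\smallsetminus S_{k+1}$ from kernel and quotient bundles, once in each of the two situations. It extends this duality by the theory of reflexive sheaves and obtains normality from Serre's criterion. The resulting multiplication is not explicit along $S_{k+1}$. To prove nonsingularity there, one must therefore compute the cover of a Veronese cone, compare the quadratic case with it by a smooth base change, and reduce the Lagrangian case to the quadratic one \'etale locally.

We start instead from a formula that makes sense at every point:
\begin{equation}\label{eq:intro}
\beta(u,v)=\omega(a\wedge u,\,b\wedge v),\qquad u,v\in\bw{k}\cV.
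\end{equation}
Here $a$ and $b$ are local generators of $\det(\cA_1)$ and $\det(\cA_2)$, and $\omega$ is extended to $\bw{n+k}\cV$ by Gram determinants. A Laplace expansion shows that $\beta$ descends to $\bw{k}\cC_k$ and that \emph{its values generate the ideal of $S_{k+1}$} (Lemma~\ref{lemma:bordered}). The trace and norm computation above (Proposition~\ref{prop:cover}) then proves the theorem (Theorem~\ref{thm:lagrangian}), and the quadratic version is the special case of a graph (Theorem~\ref{thm:quadratic}). Apart from linear algebra and the finiteness of the dual of a coherent sheaf, the only input is that regular functions on a normal scheme extend across subsets of codimension~$2$.

The same lemma explains why the cover is nonsingular. At a point of corank $k+1$, the module $\bw{k}\cC_k$ has $k+1$ generators, and their products are the equations of $S_{k+1}$. These generators and local parameters on $S_{k+1}$ therefore generate the maximal ideal upstairs, and it is enough to count them. This proves \cite[Proposition~3.7 and Corollary~4.8]{DK} with no local model and no assumption on the singularities of $S$ (Corollary~\ref{cor:smooth} and Remark~\ref{rem:regular}). In Section~\ref{sec:isotropic}, we also recover the Stein factorization of \cite[Proposition~3.10]{DK}, and the last section treats the two hyperk\"ahler examples. The remaining material of~\cite{DK}, on isotropic reduction, canonical classes, symmetroids, and the finer geometry of EPW and Gushel--Mukai varieties, is not reproved here.

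Formula~\eqref{eq:intro} has classical ancestors. For $k=1$, it amounts to multiplication by the matrix of cofactors, which O'Grady, following Catanese~\cite{Ca}, used to construct double EPW sextics and to study their smoothness \cite[Section~1]{OG}. This is the closest earlier argument. For the generic symmetric matrix, \eqref{eq:intro} corresponds to the relation between invariants of the special orthogonal group which expresses a product of two determinants as a Gram determinant \cite[Chapter~II]{We}. The cover of that universal locus is described, for even rank, by Hosono--Takagi~\cite{HT} as a Stein factorization and by Ottem--Rennemo~\cite{OR} as a GIT quotient. What we add is the use of~\eqref{eq:intro} for two Lagrangian subbundles in any corank, and the proofs drawn from it. No result of~\cite{DK} is used.

We work with schemes of finite type over a field $\kk$ in which $2\neq0$. The word nonsingular means regular.

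\section{Bilinear forms and double covers}

As in~\cite{DK}, a {\sf double cover} is a finite morphism $f\colon\tT\to T$, possibly not flat, such that $f_*\cO_{\tT}$ has generic rank $2$ and $T$ is the quotient of $\tT$ by an involution.

In this section, $T$ is a normal scheme, $\cG$ is a coherent sheaf on $T$, and
\begin{equation*}
\beta\colon\cG\otimes\cG\lra\cO_T
\end{equation*}
is a morphism. Its image is the ideal of a subscheme $Z\subset T$. We assume that $\codim_T(Z)\ge2$ and that $\cG$ is invertible on $U:=T\smallsetminus Z$.

\begin{proposition}\label{prop:cover}
The form $\beta$ defines a double cover $f_\beta\colon\tT\to T$, with $\tT$ normal, such that
\begin{itemize}
\item[(a)] $f_{\beta*}\cO_{\tT}\simeq\cO_T\oplus\cG^{\vee\vee}$;
\item[(b)] $f_\beta$ is \'etale over $U$.
\end{itemize}
Every normal double cover with these two properties is isomorphic to $f_{c\beta}$ for some invertible function $c$ on $T$. If $c$ is a square, then $f_{c\beta}\simeq f_\beta$.
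\end{proposition}

\begin{proof}
We may assume that $T$ is integral, with function field $K$. The generic fiber $\cG_K$ is a line on which $\beta$ is nonzero, so the rule $yz:=\beta(y,z)$ makes $K\oplus\cG_K$ a quadratic \'etale $K$-algebra. Let $\cB$ be the integral closure of $\cO_T$ in this algebra. An element $a+y$ is integral if and only if its trace $2a$ and its norm $a^2-y^2$ are regular. Hence
\begin{equation*}
\cB=\cO_T\oplus\cN,\qquad\text{where}\quad\cN=\{y\in\cG_K\mid y^2\in\cO_T\}.
\end{equation*}

Let $\cP\subset\cN$ be the image of $\cG$ in $\cG_K$, so that $\cP^2$ is the ideal of $Z$. The product identifies the dual of a nonzero submodule $\cF\subset\cG_K$ with $\{y\in\cG_K\mid y\cF\subset\cO_T\}$. We claim that
\begin{equation*}
\cN\subset\cN^\vee\subset\cP^\vee\subset\cN.
\end{equation*}
The first inclusion holds because $\cN^2\subset\cB\cap K=\cO_T$, and the second because $\cP\subset\cN$. For the third, $y\cP\subset\cO_T$ implies $y^2\cP^2\subset\cO_T$, so $y^2$ is regular on $U$, hence everywhere. Since $\cP^\vee=\cG^\vee$, we obtain $\cG^\vee=\cN$ and $\cG^{\vee\vee}=\cN^\vee=\cN$.

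In particular, $\cB$ is coherent, and $\tT:=\Spec_T(\cB)$, with the involution $a+y\mapsto a-y$, is a normal double cover satisfying~(a). On $U$, the form $\beta$ is a perfect pairing on a line bundle, so $\cB$ is locally obtained by adjoining the square root of a unit. This gives~(b).

Let $\cB'$ be the algebra of another normal double cover satisfying (a) and (b). It is torsion-free by~(a), so it is the integral closure of $\cO_T$ in its generic fiber. By~(b), we have $\cB'|_U=\cO_U\oplus\cN'$, where $\cN'$ is the line bundle of elements of trace zero, and the product on $\cN'$ is a perfect pairing. Taking determinants in~(a) gives $\cN'\simeq\cG|_U$. The product is thus $c\beta$, where $c$ is invertible on $U$, hence on $T$, and the cover is $f_{c\beta}$. A square root of $c$, acting on $\cG_K$, identifies it with $f_\beta$.
\end{proof}

The {\sf branch locus} and the {\sf ramification locus} of $f_\beta$ are the subschemes defined by the ideals $\cN^2\subset\cO_T$ and $\cN\cB\subset\cB$, in agreement with \cite[Definition~2.8]{DK}. Since
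\begin{equation}\label{eq:square}
\cN^2\cB=(\cN\cB)^2,
\end{equation}
the preimage of the former is always the first order neighborhood of the latter.

\begin{proposition}\label{prop:count}
Let $t$ be a nonsingular point of $Z$. Suppose that the module $\cG_t$ is generated by $e$ elements, with
\begin{equation*}
e\le\dim\cO_{T,t}-\dim\cO_{Z,t}.
\end{equation*}
Then $\tT$ has a single point over $t$ and is nonsingular there. Near $t$, the branch locus is the scheme $Z$.
\end{proposition}

\begin{proof}
Consider the subring $B:=\cO_{T,t}\oplus\cP_t$ of $\cB_t$, which is finite over $\cO_{T,t}$, and its ideal $J:=\cP_tB=\cP_t^2\oplus\cP_t$. We have $B/J=\cO_{Z,t}$ and $J^2\subset\mathfrak m_tB$, so $B$ is local. Its maximal ideal is generated by $e$ generators of $\cP_t$ and a regular system of parameters of $\cO_{Z,t}$, that is, by at most $\dim\cO_{T,t}=\dim B$ elements. Therefore $B$ is regular, hence integrally closed, and $B=\cB_t$. In particular, $\cN_t^2=\cP_t^2$ is the ideal of $Z$.
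\end{proof}

\section{Double covers of Lagrangian intersection loci}

Let $S$ be any scheme and let $\cV$, $\omega\colon\bw2\cV\to\cL$, $\cA_1$, and $\cA_2$ be as in the introduction. The morphism
\begin{equation*}
\varphi\colon\cA_1\lra\cV/\cA_2\simeq\cA_2^\vee\otimes\cL
\end{equation*}
has cokernel $\cC:=\cV/(\cA_1+\cA_2)$. For $0\le k\le n$, the subscheme $S_k\subset S$ is defined by the minors of $\varphi$ of size $n-k+1$, and $S_{n+1}=\varnothing$. We write
\begin{equation*}
S_k^0:=S_k\smallsetminus S_{k+1},\qquad\cC_k:=\cC|_{S_k},\qquad\cR_k:=(\bw{k}\cC_k)^{\vee\vee}.
\end{equation*}
On $S_k^0$, the sheaf $\cC_k$ is locally free of rank $k$.

\subsection{Double covers}

Gram determinants extend $\omega$ to a pairing on $\bw{n+k}\cV$ with values in $\cL^{\otimes(n+k)}$. Formula~\eqref{eq:intro} therefore defines a global morphism
\begin{equation}\label{eq:beta}
\cD\otimes\bw{k}\cV\otimes\bw{k}\cV\lra\cO_S,
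\end{equation}
where $\cD:=\cL^{\otimes(-n-k)}\otimes\det(\cA_1)\otimes\det(\cA_2)$.

\begin{lemma}\label{lemma:bordered}
The restriction of~\eqref{eq:beta} to $S_k$ factors through $\cD\otimes\bw{k}\cC_k\otimes\bw{k}\cC_k$, and its image is the ideal of $S_{k+1}$ in $S_k$.
\end{lemma}

\begin{proof}
Working locally, trivialize $\cL$ and choose bases $(a_i)$ of $\cA_1$ and $(b_j)$ of $\cA_2$. On $u=u_1\wedge\dots\wedge u_k$ and $v=v_1\wedge\dots\wedge v_k$, the morphism takes the value
\begin{equation*}
\beta(u,v)=\det\begin{pmatrix}\Phi&Y\\X&W\end{pmatrix},
\qquad\text{where}\quad
\begin{pmatrix}\Phi&Y\\X&W\end{pmatrix}:=
\begin{pmatrix}\omega(a_i,b_j)&\omega(a_i,v_j)\\ \omega(u_i,b_j)&\omega(u_i,v_j)\end{pmatrix}.
\end{equation*}
The block $\Phi$ is the matrix of $\varphi$. Expand along the last $k$ rows, then along the remaining columns of $Y$. A term involving an entry of $W$ is a multiple of a minor of $\Phi$ of size greater than $n-k$, so it vanishes on $S_k$. We are left with
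\begin{equation*}
\beta(u,v)|_{S_k}=\sum_{|I|=|J|=k}\pm\,Y_I\,X_J\,\Phi^{I,J},
\end{equation*}
where $Y_I$ and $X_J$ are the maximal minors of $Y$ and $X$, and $\Phi^{I,J}$ is the minor of $\Phi$ obtained by deleting the rows $I$ and the columns $J$.

If some $u_i$ lies in $\cA_1$, then $a\wedge u=0$. If some $u_i$ lies in $\cA_2$, then $X$ has a zero row. In both cases $\beta(u,v)$ vanishes on $S_k$, and the same argument applies to $v$. This proves the factorization. Since $\cV$ surjects onto $\cA_1^\vee$ and onto $\cA_2^\vee$, the matrices $X$ and $Y$ can be chosen arbitrarily. The image is therefore generated by the minors $\Phi^{I,J}$, which are the equations of $S_{k+1}$.
\end{proof}

\begin{theorem}[Debarre--Kuznetsov]\label{thm:lagrangian}
Suppose that $S_k$ is normal, that $\codim_{S_k}(S_{k+1})\ge2$, and that $\cM$ is a line bundle on $S_k$ with
\begin{equation*}
\cM^{\otimes2}\simeq\bigl(\cL^{\otimes(-n-k)}\otimes\det(\cA_1)\otimes\det(\cA_2)\bigr)\big|_{S_k}.
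\end{equation*}
Then $S_k$ has a normal double cover $f\colon\tS_k\to S_k$ such that
\begin{itemize}
\item[(a)] $f_*\cO_{\tS_k}\simeq\cO_{S_k}\oplus(\cM\otimes\cR_k)$;
\item[(b)] $f$ is \'etale over $S_k^0$.
\end{itemize}
When every invertible function on $S_k$ is a square, these conditions determine $f$ up to isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:bordered}, an isomorphism $\cM^{\otimes2}\simeq\cD|_{S_k}$ turns~\eqref{eq:beta} into a bilinear form $\beta$ on $\cG:=\cM\otimes\bw{k}\cC_k$ whose image is the ideal of $S_{k+1}$. Apply Proposition~\ref{prop:cover} with $T=S_k$ and $Z=S_{k+1}$.
\end{proof}

\subsection{Smoothness criteria}

The next statement applies to every cover satisfying the conclusions of Theorem~\ref{thm:lagrangian}.

\begin{corollary}\label{cor:smooth}
In the setting of Theorem~\textup{\ref{thm:lagrangian}}, suppose that $S_k^0$ and $S_{k+1}^0$ are nonsingular and that $S_{k+1}^0$ has everywhere codimension at least $k+1$ in $S_k$. Then, over $S_k\smallsetminus S_{k+2}$,
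\begin{itemize}
\item the scheme $\tS_k$ is nonsingular;
\item the branch locus of $f$ is the scheme $S_{k+1}$;
\item its preimage is the first order neighborhood of the ramification locus.
\end{itemize}
The hypotheses hold, in particular, if $S$ is nonsingular and $S_i^0$ is nonsingular of codimension $i(i+1)/2$ in $S$ for $i=k$ and $i=k+1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:cover}, we have $f\simeq f_{c\beta}$ for some invertible function $c$. This cover is \'etale over $S_k^0$. At a point of $S_{k+1}^0$, the sheaf $\cC_k$ has $k+1$ generators, so $\bw{k}\cC_k$ has $\binom{k+1}{k}=k+1$ generators and Proposition~\ref{prop:count} applies. The third item is~\eqref{eq:square}. For the last assertion, note that $S_k^0$ is dense in $S_k$ and that $(k+1)(k+2)/2-k(k+1)/2=k+1$.
\end{proof}

\section{Double covers of quadratic degeneracy loci}

Now let $q\colon\cL\to\Sym^2(\cE^\vee)$ be a family of quadratic forms on a vector bundle $\cE$ of rank $m$ over $S$. We define $S_k$, $\cC_k$, and $\cR_k$ as before, with the symmetric map $q\colon\cL\otimes\cE\to\cE^\vee$ in place of $\varphi$.

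\subsection{Double covers}

No new construction is needed in this situation.

\begin{theorem}[Debarre--Kuznetsov]\label{thm:quadratic}
Suppose that $S_k$ is normal, that $\codim_{S_k}(S_{k+1})\ge2$, and that $\cM$ is a line bundle on $S_k$ with $\cM^{\otimes2}\simeq\cL^{\otimes(m-k)}|_{S_k}$. Then $S_k$ has a normal double cover $f\colon\tS_k\to S_k$ such that
\begin{itemize}
\item[(a)] $f_*\cO_{\tS_k}\simeq\cO_{S_k}\oplus(\cM\otimes\cR_k\otimes\det(\cE)|_{S_k})$;
\item[(b)] $f$ is \'etale over $S_k^0$.
\end{itemize}
When every invertible function on $S_k$ is a square, these conditions determine $f$ up to isomorphism. Corollary~\textup{\ref{cor:smooth}} holds for these covers.
\end{theorem}

\begin{proof}
Give $\cV:=(\cL\otimes\cE)\oplus\cE^\vee$ the $\cL$-valued symplectic form
\begin{equation*}
\omega\bigl((e,\xi),(e',\xi')\bigr):=\xi(e')-\xi'(e).
\end{equation*}
The graph $\cA_1$ of $q$ and the summand $\cA_2:=\cL\otimes\cE$ are Lagrangian, and $\varphi=q$. Since $\cD\simeq\cL^{\otimes(m-k)}\otimes\det(\cE)^{\otimes2}$, we may apply Theorem~\ref{thm:lagrangian} to the line bundle $\cM\otimes\det(\cE)|_{S_k}$.
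\end{proof}

\begin{remark}\label{rem:regular}
In \cite[Proposition~3.7]{DK}, the scheme $S$ is nonsingular, $S_{k+2}$ is empty, and $q$ is assumed to be $(k+1)$-regular along $S_k$. This means that the map $dq\colon T_{S,s}\otimes\cL_s\to\Sym^2(\Ker(q_s)^\vee)$ is onto for all $s\in S_k$. The hypotheses of Corollary~\ref{cor:smooth} follow. Indeed, near a point $s$ of corank $i$, the form $q$ is the orthogonal sum of a nondegenerate form and of a symmetric $i\times i$ matrix vanishing at $s$. The $i(i+1)/2$ entries of that matrix define $S_i$, and their differentials at $s$ are the components of $dq$, hence are independent.
\end{remark}

\subsection{Families of isotropic spaces}\label{sec:isotropic}

We keep the hypotheses of Theorem~\ref{thm:quadratic}, assume that $m-k=2h>0$, and take $\cM=\cL^{\otimes h}|_{S_k}$. The sheaf $\cG=\cM\otimes\det(\cE)\otimes\bw{k}\cC_k$ is a quotient of the restriction to $S_k$ of
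\begin{equation*}
\cL^{\otimes h}\otimes\det(\cE)\otimes\bw{k}\cE^\vee\simeq\cL^{\otimes h}\otimes\bw{2h}\cE.
\end{equation*}
For $u,v\in\bw{k}\cE^\vee$, the bordered matrix is $\left(\begin{smallmatrix}q&-v\\u&0\end{smallmatrix}\right)$, so $\beta$ lifts to the form $\bw{2h}q$ on this bundle. The {\sf canonical double cover} $\tS_k$ is the one defined by $(-1)^h\beta$. The sign is the usual one in the discriminant of a form of even rank. It is not written in~\cite{DK}, and it has no effect if $-1$ is a square in $\kk$.

Let $F\subset\Gr_S(m-h,\cE)$ be the scheme of $q$-isotropic subspaces of codimension~$h$. We use the following classical fact \cite[Section~2]{De}. For a nondegenerate form of rank $2h$, the Stein factorization of the scheme of maximal isotropic subspaces is an \'etale double cover of the base, and every reflection exchanges the two components of a geometric fiber.

\begin{proposition}
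The morphism $F\to S$ factors through $S_k$. If $F\to S'_k\to S_k$ is its Stein factorization, then $S'_k$ and $\tS_k$ are isomorphic over $S_k^0$, and $\tS_k$ is the normalization of $S'_k$. If $F$ is normal, then $S'_k\simeq\tS_k$.
\end{proposition}

\begin{proof}
Locally on $F$, trivialize $\cL$ and choose equations $\xi_1,\dots,\xi_h$ for the tautological subbundle $\cU\subset\cE_F$. Since $\cU$ is isotropic, there are linear forms $\eta_i$ with $q=\sum_i(\xi_i\otimes\eta_i+\eta_i\otimes\xi_i)$. Thus $q$ is pulled back from a hyperbolic form of rank $2h$, whose determinant is $(-1)^h$. It follows that $F$ maps to $S_k$ and that
\begin{equation*}
x\otimes x=(-1)^h\,\bw{2h}q,\qquad\text{where}\quad x:=\xi_1\wedge\dots\wedge\xi_h\wedge\eta_1\wedge\dots\wedge\eta_h.
\end{equation*}
The element $x$ depends only on the $\xi_i$ and the $\eta_i|_{\cU}$. The latter are determined by $q$ and the $\xi_i$, and transform contragrediently to the $\xi_i$. Hence $x$ is a globally defined linear form on the pullback of $\cL^{\otimes h}\otimes\bw{2h}\cE$ to $F$.

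Over $S_k^0$, the form $x$ vanishes nowhere, so it kills the kernel of $\bw{2h}q$ and descends to $\cG$. As $x\otimes x=(-1)^h\beta$, it defines a morphism $F\to\tS_k$ over $S_k^0$, hence a morphism $S'_k\to\tS_k$ over $S_k^0$. There, the $\xi_i$ and $\eta_i$ are independent, so $\cU$ contains $\Ker(q)$ and $F$ is the scheme of maximal isotropic subspaces of $\cE/\Ker(q)$. A reflection changes $x$ into $-x$. Our morphism of \'etale double covers is therefore bijective on geometric fibers, so it is an isomorphism.

Consider next a geometric point of $S_{k+1}$, where $q$ has rank $\rho<2h$. The fiber of $F$ is the union of the Grassmannians $\Gr(m-h,M)$, where $M$ runs over the maximal isotropic subspaces. If $\rho$ is odd or zero, the spaces $M$ form one connected family. Otherwise they form two, and members of opposite families can meet in a subspace of codimension $\rho/2+1\le h$. The fiber is thus connected in all cases, and $S'_k$ has a single point over each point of $S_{k+1}$. The closure of the part of $S'_k$ over $S_k^0$ surjects onto $S_k$, so it contains all these points. Hence $\tS_k$ is the normalization of $S'_k$. Finally, $S'_k$ is normal when $F$ is.
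\end{proof}

\section{Application to EPW varieties}

Let $V_6$ be a complex vector space of dimension $6$, and let $A\subset\bw3V_6$ be a general Lagrangian subspace for the wedge product. We take for $\cA_1$ the trivial bundle with fiber $A$, and consider two choices of $S$ and $\cA_2$.

First let $S=\mathbf P(V_6)$, and let $\cA_2$ have fiber $v\wedge\bw2V_6$ at $[v]$. Then $\det(\cA_2)\simeq\cO(-6)$. The scheme $S_1$ is a normal fourfold whose singular locus is the nonsingular surface $S_2$, and $S_3$ is empty~\cite{OG}. We take $k=1$ and $\cM=\cO(-3)$.

Next let $S=\Gr(3,V_6)$, and let $\cA_2$ have fiber $V_6\wedge\bw2U_3$ at $[U_3]$. Then $\det(\cA_2)\simeq\cO(-4)$. The scheme $S_2$ is a normal sixfold whose singular locus is the nonsingular threefold $S_3$, and $S_4$ is empty~\cite{IKKR}. We take $k=2$ and $\cM=\cO(-2)$.

In both cases, $S_k$ is reduced and projective over $\mathbf C$, so its invertible functions are squares, and $S_{k+1}$ has codimension $k+1$ in it. Theorem~\ref{thm:lagrangian} and Corollary~\ref{cor:smooth} give a unique double cover of $S_k$ with properties (a) and (b), and show that it is nonsingular with branch locus $S_{k+1}$. These are the covers which \cite[Section~5]{DK} identifies with the double EPW sextic and the EPW cube.

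\end{document}
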